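\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Q{\mathbb{Q}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of discrete restriction for the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By running a one-step high/low argument modulo each odd prime, we give a short
elementary proof that the discrete restriction constant for the parabola is
$O((\log M)^{1/6})$.
\end{abstract}

\maketitle

\section{Introduction}
Write $e(z) := e^{2\pi i z}$ and $\T := \R/\Z$. For an integer $M \geq 2$ and complex
numbers $a_1, \ldots, a_M$, put
\begin{equation}\label{eq:F}
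F(x) := \sum_{n = 1}^{M} a_n e(nx_1 + n^2 x_2), \qquad x \in \T^2.
\end{equation}
The discrete restriction constant $K(M)$ is the supremum of $\|F\|_{L^6(\T^2)}$ over all
coefficients with $\sum_n |a_n|^2 = 1$. Its study goes back to Bourgain
\cite{Bourgain93}, whose bounds were
\[
(\log M)^{1/6} \lesssim K(M) \leq \exp\Big(O\Big(\frac{\log M}{\log\log M}\Big)\Big).
\]
Guth, Maldague and Wang \cite{GMW} used the high/low method to bound $K(M)$ by a power of
$\log M$. Guo, Li and Yung moved that method to the $p$-adic numbers, and their main
theorem \cite[Theorem 1.1]{GLY} states that
\begin{equation}\label{eq:GLY}
K(M) \leq C_{\vep} (\log M)^{2 + \vep} \qquad \text{for every } \vep > 0.
\end{equation}

Bourgain's lower bound is now known to be sharp. This was proved by Deng, Fan, Guo, Guo
and Luo \cite{DFGGL} and independently by Li and Yung \cite{LY}, and a different proof is
due to Wei \cite{Wei}. The sharp bound is also stated in the earlier preprint \cite{DG}.
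The purpose of this note is to give a simpler proof, about a page long, which assumes
nothing from Fourier analysis beyond Parseval's identity.

\begin{thm}\label{final}
There is an absolute constant $C$ such that, for all $M \geq 2$,
\[
K(M) \leq C (\log M)^{1/6}.
\]
In particular, \eqref{eq:GLY} holds.
\end{thm}

The arguments of \cite{GLY, DFGGL, LY} fix one prime $q$ and pass through all the moduli
$q, q^2, q^3, \ldots$. Here the prime will depend on the size of $F$, and no higher power
of it will appear. Each prime yields the following level set estimate.

\begin{thm}\label{thm:level}
Let $F$ be as in \eqref{eq:F}, with $\sum_n |a_n|^2 = 1$. Then for every odd prime $q$,
\begin{equation}\label{eq:level}
\int_{\{|F|^2 \geq 2q\}} |F|^4 \leq 8 \sum_{\substack{n \neq m \\ q \mid n - m}} |a_n|^2 |a_m|^2.
\end{equation}
\end{thm}

We deduce Theorem \ref{final} in Section \ref{sec:deduce} by adding up these inequalities
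with weights $\log q$. The only logarithm lost comes from
$\sum_{q \mid n - m} \log q \leq \log M$. Theorem \ref{thm:level} itself is proved in
Section \ref{sec:highlow}, using the square function $g$ formed from the residue classes
modulo $q$. Since there are only $q$ classes, $|F|^2 \geq 2q$ forces $g$ to be at least
twice its mean. Parseval's identity on $(\Z/q\Z)^2$ lets us replace $|F|^4$ by $2g^2$ on
the set where $g$ is this large, and Parseval's identity on $\T^2$ computes the variance
of $g$. There are no wave packets, pruning, stopping times, bilinear reduction or
induction on scales.

The closest earlier work is that of Wei \cite{Wei}, and the device of Section
\ref{sec:deduce}, summing level set estimates over primes with weights $\log q$, already
appears in \cite[Section 3.3]{Wei}. Wei credits the use of primes to work of Lewko on the
$\Lambda(4)$ constant of the squares; the weighted count of congruent pairs that we need
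is the one behind Gallagher's larger sieve \cite{Gallagher}. The difference lies in the
estimate for a single prime. Wei starts from a lossless subcritical estimate (for the
parabola, the classical $L^4$ bound would do) and turns it into a lower bound in $L^1$.
The Hahn--Banach theorem and a de la Vall\'ee Poussin cutoff then produce a bounded
polynomial whose Fourier projection to the parabola is $F$. Its projection to the parabola
modulo $q$ is estimated by Gauss sums, a $TT^*$ argument and Schur's test, and is finally
compared with $F$. Theorem \ref{thm:level}, which is proved directly for $F$, replaces all
of these steps.

The separate ingredients of Section \ref{sec:highlow} are also known. Splitting a square
function into high and low frequencies is the method of \cite{GMW, GLY}, and our high set
is a one-scale version of those in \cite{LY}. Lemma \ref{lem:high} is the classical $L^4$
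computation, an argument going back to Zygmund \cite{Zygmund}, and Lemma \ref{lem:local}
is the $L^4$ extension estimate for the parabola over a finite field, as in Mockenhaupt
and Tao \cite{MT}. Our contribution is to combine them into \eqref{eq:level}. The longer
proofs do give more: decoupling inequalities over $\Q_q$ in \cite{GLY, LY}, bounds
depending only on the number of nonzero $a_n$ in \cite{DFGGL, LY}, a weak $L^6$ estimate
in \cite{DFGGL}, and higher dimensions in \cite{Wei}. We do not reprove those results.

Throughout, $q$ denotes an odd prime, the indices $n$ and $m$ run over
$\{1, \ldots, M\}$, and $\T^2$ has total measure $1$. The notation $X \lesssim Y$ means
that $X/Y$ is bounded by an absolute constant.

\section{Two basic arithmetic facts}\label{sec:basic}
The curvature of the parabola enters only through the first lemma.

\begin{lem}\label{lem:diff}
Let $A$ be either $\Z$ or $\Z/q\Z$. As $(u, v)$ ranges over the ordered pairs of distinct
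elements of $A$, the points $(u - v, u^2 - v^2) \in A^2$ are nonzero and pairwise distinct.
\end{lem}
\begin{proof}
The ring $A$ is an integral domain in which $2 \neq 0$. As $u - v \neq 0$, the point
determines $u + v$, hence $2u$ and $2v$, hence $u$ and $v$.
\end{proof}

The second is Chebyshev's lower bound for
\[
\vartheta(y) := \sum_{q \leq y} \log q,
\]
where by our convention the prime $2$ is omitted. We recall the textbook proof; see for
instance \cite[Chapter XXII]{HW}.

\begin{lem}[Chebyshev]\label{lem:cheb}
There is an absolute constant $c > 0$ such that $\vartheta(y) \geq cy$ for all $y \geq 3$.
\end{lem}
\begin{proof}
Let $k \geq 2$. The exponent of a prime $p$ in $\binom{2k}{k}$ is
$\sum_{j \geq 1} (\lfloor 2k/p^j \rfloor - 2\lfloor k/p^j \rfloor)$. Each term is $0$ or
$1$, and is $0$ when $p^j > 2k$. Thus every prime power dividing $\binom{2k}{k}$ is at
most $2k$. Separating the primes up to $\sqrt{2k}$ from the larger ones, we get
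\[
2^k \leq \binom{2k}{k} \leq (2k)^{\sqrt{2k}} \exp(\vartheta(2k)).
\]
Taking $k = \lfloor y/2 \rfloor$ proves the lemma for large $y$. For the remaining
$y \geq 3$, use $\vartheta(y) \geq \log 3$.
\end{proof}

\section{Theorem \ref{thm:level} implies Theorem \ref{final}}\label{sec:deduce}
Suppose $\sum_n |a_n|^2 = 1$. If $n \neq m$, then the product of the distinct primes
dividing $n - m$ is at most $|n - m| < M$. Multiplying \eqref{eq:level} by $\log q$ and
summing over $q$ therefore gives
\[
\int_{\T^2} |F|^4 \, \vartheta\Big(\frac{|F|^2}{2}\Big)
= \sum_{q} \log q \int_{\{|F|^2 \geq 2q\}} |F|^4
\leq 8 \sum_{n \neq m} |a_n|^2 |a_m|^2 \sum_{q \mid n - m} \log q
\leq 8 \log M.
\]
Where $|F|^2 \geq 6$, Lemma \ref{lem:cheb} gives
$|F|^6 \leq 2c^{-1} |F|^4 \vartheta(|F|^2/2)$. Elsewhere $|F|^6 \leq 36|F|^2$. Since
$\int_{\T^2} |F|^2 = 1$, we conclude that
\[
\int_{\T^2} |F|^6 \leq 36 + 16c^{-1} \log M.
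\]
As $\log M \geq \log 2$, this yields $K(M) \lesssim (\log M)^{1/6}$, and with it
\eqref{eq:GLY}. \qed

\section{High/Low decomposition: Proof of Theorem \ref{thm:level}}\label{sec:highlow}

\subsection{The square function}
Fix $q$ and $F$ as in Theorem \ref{thm:level}. For each residue class $\tau \in \Z/q\Z$,
let
\[
F_{\tau}(x) := \sum_{n \in \tau} a_n e(nx_1 + n^2 x_2),
\qquad \text{and set} \qquad
g := \sum_{\tau} |F_{\tau}|^2.
\]
Since $F = \sum_{\tau} F_{\tau}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|F|^2 \leq qg.
\end{equation}
For $h \in (\Z/q\Z)^2$, the point $h/q \in \T^2$ is well defined, and
\begin{equation}\label{eq:shift}
F_{\tau}(x + h/q) = e\Big(\frac{\tau h_1 + \tau^2 h_2}{q}\Big) F_{\tau}(x).
\end{equation}
In particular, $g(x + h/q) = g(x)$.

\subsection{Two applications of Parseval's identity}
The low part of $g$ is simply its mean, which equals $1$. The $L^2$ norm of the high part
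$g - 1$ can be computed exactly.

\begin{lem}[High Lemma]\label{lem:high}
We have
\[
\int_{\T^2} (g - 1)^2 = \sum_{\substack{n \neq m \\ q \mid n - m}} |a_n|^2 |a_m|^2.
\]
\end{lem}
\begin{proof}
Expanding each $|F_{\tau}|^2$ and using $\sum_n |a_n|^2 = 1$, we find
\[
g(x) - 1 = \sum_{\substack{n \neq m \\ q \mid n - m}} a_n \ov{a_m} \,
e\big((n - m)x_1 + (n^2 - m^2)x_2\big).
\]
The frequencies are distinct by Lemma \ref{lem:diff} with $A = \Z$, so the claim is
Parseval's identity on $\T^2$.
\end{proof}

\begin{lem}[Restriction modulo $q$]\label{lem:local}
For every $x \in \T^2$,
\[
\frac{1}{q^2} \sum_{h \in (\Z/q\Z)^2} |F(x + h/q)|^4 \leq 2g(x)^2.
\]
\end{lem}
\begin{proof}
By \eqref{eq:shift},
\[
|F(x + h/q)|^2 = g(x) + \sum_{\tau \neq \sigma} F_{\tau}(x) \ov{F_{\sigma}(x)} \,
e\Big(\frac{(\tau - \sigma)h_1 + (\tau^2 - \sigma^2)h_2}{q}\Big).
\]
Regard this as a function of $h$. The characters in the sum are nontrivial and distinct by
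Lemma \ref{lem:diff} with $A = \Z/q\Z$. Parseval's identity on $(\Z/q\Z)^2$ then gives
\[
\frac{1}{q^2} \sum_{h} |F(x + h/q)|^4
= g(x)^2 + \sum_{\tau \neq \sigma} |F_{\tau}(x)|^2 |F_{\sigma}(x)|^2 \leq 2g(x)^2. \qedhere
\]
\end{proof}

\subsection{Estimating $|F|^4$ on the high set}
Let $\Omega := \{x \in \T^2 : g(x) \geq 2\}$. This set contains $\{|F|^2 \geq 2q\}$ by
\eqref{eq:CS}. Like $g$, it is invariant under every translation by $h/q$. Using Lemma
\ref{lem:local}, and then the inequality $g \leq 2(g - 1)$ on $\Omega$, we obtain
\[
\int_{\{|F|^2 \geq 2q\}} |F|^4
\leq \int_{\Omega} |F|^4
= \int_{\Omega} \frac{1}{q^2} \sum_{h} |F(x + h/q)|^4 \, dx
\leq 2\int_{\Omega} g^2
\leq 8\int_{\T^2} (g - 1)^2.
\]
By Lemma \ref{lem:high}, this is \eqref{eq:level}. \qed

\end{document}
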